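\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\ta}{\tilde{\mathbf{a}}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A mixed problem for degenerate parabolic equations]
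{A Short Proof of Well-Posedness of a Mixed Problem for Anisotropic Degenerate Parabolic-Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{entropy solutions, zero-flux condition, strong traces, velocity averaging}
\subjclass{Primary: 35K65, 35L65; Secondary: 35M13}

\begin{abstract}
Frid and Li proved existence and uniqueness of entropy solutions for a class of degenerate parabolic-hyperbolic equations on a product domain, with zero flux through the hyperbolic part of the boundary and Dirichlet data on the parabolic part. We give a short, self-contained proof. One inequality, derived from Plancherel's identity, yields the compactness of the viscous approximations and, applied with an exponential weight, the strong trace on the hyperbolic boundary. The proof uses no blow-up, no $L^p$ multiplier theorem, no theory of divergence-measure fields and no doubling of variables at the boundary.
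\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Let $\Om'\subset\R^{d'}$ and $\Om''\subset\R^{d''}$ be smooth bounded open sets, $d'\ge1$, $d=d'+d''$, and write $x=(x',x'')$ for the points of $\Om=\Om'\times\Om''$. The subject of this note is the problem
\begin{align}
&u_t+\nabla\cdot\bff(u)=\nabla_{x''}\cdot(B'(u)\nabla_{x''}u) &&\text{in }U_T:=(0,T)\times\Om,\label{e1}\\
&u(0,\cdot)=u_0&&\text{in }\Om,\label{e2}\\
&u=a_0(x)&&\text{on }\Gamma_T'':=(0,T)\times\Om'\times\po\Om'',\label{e3}\\
&\bff(u)\cdot\nu=0&&\text{on }\Gamma_T':=(0,T)\times\po\Om'\times\Om''.\label{e4}
\end{align}
Here $\nu$ is the outward unit normal, $\bff:\R\to\R^d$ is smooth, $\bfa=\bff'$, and $B$ is smooth with values in the symmetric $d''\times d''$ matrices. We denote by $\pi$ the projection of $\R^d$ onto $\R^{d'}$. Vectors and matrices in fewer variables are completed by zeros when necessary. If $d''=0$, everything involving $x''$ is to be omitted.

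The hypotheses are taken from Frid and Li \cite{FL}. First, for some $\Lambda>0$ and some smooth nondecreasing function $b$,
\begin{equation}\label{eB}
b'(u)^2\,\mathrm{Id}\le B'(u)\le\Lambda\, b'(u)^2\,\mathrm{Id}.
\end{equation}
Second, the data and the solutions sought take values in an interval $I=[u_{\min},u_{\max}]$ with
\begin{equation}\label{ef}
\pi\bff(u_{\min})=\pi\bff(u_{\max})=0 .
\end{equation}
Third, the symbol $\LL=i(\tau+\bfa(\xi)\cdot\kappa)+B'(\xi)\kappa''\cdot\kappa''$ satisfies the condition of Tadmor and Tao \cite{TT}: there are $\alpha,\beta>0$ such that, for $|(\tau,\kappa)|\sim J\gtrsim1$ and $\delta>0$,
\begin{equation}\label{eTT}
|\{\xi\in I:|\LL|\le\delta\}|\lesssim(\delta/J^\beta)^\alpha,\qquad \sup_I|\po_\xi\LL|\lesssim J^\beta .
\end{equation}

We shall work with the following two qualitative properties:
\begin{gather}
\tau+\pi\bfa(\xi)\cdot\kappa'\ne0\quad\text{for a.e. }\xi\in I,\quad\text{whenever }(\tau,\kappa')\ne0,\label{eN}\\
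b\text{ is strictly increasing on }I.\label{eP}
\end{gather}
The first follows from \eqref{eTT} with $\kappa''=0$ and $\delta\to0$. The second follows too, unless $B'\equiv0$ on $I$. This is clear if $B'$ is a nonzero constant. If $B'$ is not constant, the bound on $\po_\xi\LL$ forces $\beta\ge2$. Since $|\LL|\lesssim J$ on $\{b'=0\}$, this set then has measure $O(J^{-\alpha})$ for all large $J$, so it is null. In the remaining case $B'\equiv0$ the equation is of first order. \emph{We assume \eqref{eN} and \eqref{eP} until Section~\ref{S:6}}, where that case is settled.

The uniqueness theory for degenerate parabolic equations grew out of Kruzhkov's method \cite{Kr}, through the work of Carrillo \cite{Ca} for isotropic diffusion and of Chen and Perthame \cite{CP} and Bendahmane and Karlsen \cite{BK} for anisotropic diffusion. Nonhomogeneous Dirichlet data were treated by Mascia, Porretta and Terracina \cite{MPT}, following \cite{BLN,O}. For conservation laws, B\"urger, Frid and Karlsen \cite{BFK} solved the zero-flux problem with the help of Vasseur's strong trace theorem \cite{Va}. The well-posedness of \eqref{e1}--\eqref{e4} is due to Frid and Li \cite{FL}. They construct a strong trace on $\Gamma_T'$ by means of divergence-measure fields, Vasseur's blow-up method, and an averaging lemma for a second order symbol which rests on the Marcinkiewicz multiplier theorem (see also \cite{Na}). On $\Gamma_T''$ they double the variables up to the boundary, as in \cite{MPT}. The stochastic extension \cite{FLMNZ} follows the same plan. Blow-up is also the basis of the trace theorems in \cite{Pv,EM,EKKM}, which need no nondegeneracy.

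Our proof differs in three respects.
\begin{enumerate}
\item We average only the first order operator $\po_t+\pi\bfa(\xi)\cdot\nabla_{x'}$. After mollification in $x''$ the diffusion is an error term, and Plancherel's identity suffices.
\item We replace blow-up by multiplication with $e^{-\lambda\dist(x',\po\Om')}$. The weight makes the frequency complex, of modulus at least $\lambda$. The averaging estimate, which ordinarily controls only high frequencies, then controls the whole $L^2$ norm in the boundary layer. We have not seen this argument for traces elsewhere.
\item By \eqref{eP}, the Dirichlet datum is attained strongly. The interior Kato inequality therefore extends to $\Gamma_T''$ by one concave cutoff.
\end{enumerate}
Cutoffs whose second derivatives have a sign appear in \cite{MPT} and in the existence proof of \cite{FL}. For their use in extending a local Kato inequality, see Andreianov and Igbida \cite{AI}. Other borrowed ideas are credited where they occur.

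To state the results we recall the notation of \cite{FL}. For a matrix field $P$ let $(\nabla_{x''}\cdot P)_j=\sum_i\po_{x''_i}P_{ij}$, and put
\begin{gather*}
F(u,v)=\sgn(u-v)(\bff(u)-\bff(v)),\qquad \Bbf(u,v)=\sgn(u-v)(B(u)-B(v)),\\
K(u,v)=\nabla_{x''}\cdot\Bbf(u,v)-F(u,v),\\
H(u,v,w)=K(u,v)+K(u,w)-K(w,v),\\
A(u,v,w)=|u-v|+|u-w|-|w-v|.
\end{gather*}
Let $\sigma=\sqrt{B'}$ and $X_u=\nabla_{x''}\cdot\int^u\sigma$. Given $\eta$, let $\bff_\eta'=\eta'\bff'$ and $B_\eta'=\eta'B'$.

We assume $u_0$ measurable and $a_0\in C^2(\overline{\Om'}\times\po\Om'')$. Let $\mathcal B$ be a family of balls covering $\po\Om''$. For each $W\in\mathcal B$ we fix an extension of $a_0$ to a $C^2$ function on $\Om'\times W$ with bounded derivatives. (In \cite{FL}, $W\cap\po\Om''$ is a graph and the extension is constant in the vertical direction.) As in \cite{FL}, we assume $\sgn(a_0-k)\in BV(\Om'\times W)$ for $k\in\R$. Then $\Delta|a_0-k|$ and $\mu_0:=|\Div K(a_0,k)|$ are Radon measures on $\Om'\times W$.

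\begin{definition}[\cite{FL}]\label{D:1}
A measurable function $u:U_T\to I$ is an entropy solution of \eqref{e1}--\eqref{e4} if the following hold.
\begin{enumerate}
\item[{\bf(i)}] $\nabla_{x''}b(u)\in L^2(U_T)$.
\item[{\bf(ii)}] For convex $\eta\in C^2(\R)$ and $0\le\varphi\in C_c^\infty(U_T)$,\footnote{In \cite{FL} the convexity of $\eta$ is implicit and the sign of the term with $B_\eta$ is misprinted.}
\begin{equation}\label{eE}
\int_{U_T}\{\eta(u)\varphi_t+\bff_\eta(u)\cdot\nabla\varphi+B_\eta(u):\nabla^2_{x''}\varphi\}\ge\int_{U_T}\eta''(u)|X_u|^2\varphi .
\end{equation}
In particular,
\begin{equation}\label{eK}
\int_{U_T}\{|u-k|\varphi_t-K(u,k)\cdot\nabla\varphi\}\ge0,\qquad k\in\R.
\end{equation}
\item[{\bf(iii)}] For $\varphi\in C_c^\infty((0,T)\times\R^{d'}\times\Om'')$,
\begin{equation}\label{eNeu}
\int_{U_T}\{u\varphi_t+(\bff(u)-\nabla_{x''}\cdot B(u))\cdot\nabla\varphi\}=0 .
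\end{equation}
\item[{\bf(iv)}] For each $W\in\mathcal B$ there is $C_*$, depending only on $\bff,B,a_0$, such that for $0\le\varphi\in C_c^\infty((0,T)\times\Om'\times W)$ and $k\in\R$,
\begin{gather}
\int_{U_T}\{|u-a_0|\varphi_t-K(u,a_0)\cdot\nabla\varphi\}\ge-C_*\int_{U_T}\varphi,\label{eD1}\\
\int_{U_T}\{A(u,k,a_0)\varphi_t-H(u,k,a_0)\cdot\nabla\varphi\}\ge-C_*\int_{U_T}\varphi-\int_{U_T}\varphi\,d\mu_0\,dt,\label{eD2}\\
\int_{\Om'}|b(u)-b(a_0)|\varphi\,dx'\in L^2(0,T;H^1_0(\Om'')).\label{eD3}
\end{gather}
\item[{\bf(v)}] $\esslim_{t\to0+}\|u(t)-u_0\|_{L^1(\Om)}=0$.
\end{enumerate}
\end{definition}

The main theorem of \cite{FL} reads as follows.

\begin{theorem}\label{T:1}
Problem \eqref{e1}--\eqref{e4} has exactly one entropy solution.
\end{theorem}

We do not need the further hypothesis of \cite{FL} that links $a_0$ to the off-diagonal entries of $B$. We also recover the trace theorem of that paper. A \emph{regular deformation} of $\po\Om'$ is a bi-Lipschitz embedding $(s,x')\mapsto\Psi'_s(x')$ of $[0,1]\times\po\Om'$ into $\overline{\Om'}$ such that $\Psi'_0$ is the identity and $D\Psi'_s\to D\Psi'_0$ in $L^1(\po\Om')$ as $s\to0$. This class contains the strongly regular deformations of \cite{FL}. We put $\Psi_s(t,x)=(t,\Psi_s'(x'),x'')$ and denote surface measure by $dS$.

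\begin{theorem}\label{T:2}
If $u:U_T\to I$ satisfies {\rm(i)} and \eqref{eK}, there is $u^\tau\in L^\infty(\Gamma_T')$ with
\begin{equation}\label{eTr}
\lim_{\lambda\to\infty}\lambda\int_0^{1/\lambda}\!\!\int_{\Gamma_T'}|u(t,x-s\nu)-u^\tau(t,x)|\,dS\,ds=0 .
\end{equation}
Moreover, $\esslim_{s\to0}u\circ\Psi_s=u^\tau$ in $L^1(\Gamma_T')$ for every regular deformation.
\end{theorem}

\begin{remark}\label{R:1}
Three elementary facts will be used.

(a) If $\Theta'=\theta b'$ on $I$ with $\theta$ bounded and Borel, then $\Theta$ is a Lipschitz function of $b$. Under (i), the Sobolev chain rule gives $\nabla_{x''}\Theta(u)=\theta(u)\nabla_{x''}b(u)$. By \eqref{eB}, $|\sigma|+|B'|\le Cb'$ on $I$. Hence $\nabla_{x''}B_\eta(u)$ and $X_u$ belong to $L^2(U_T)$, and for every continuous matrix function $M$,
\begin{equation}\label{eCh}
\nabla_{x''}\cdot\int^u\sigma(r)M(r)\,dr=M(u)^\top X_u .
\end{equation}

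(b) By \eqref{eP} and compactness, for each $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{eMod}
|r-s|\le\gamma+C_\gamma|b(r)-b(s)|,\qquad r,s\in I.
\end{equation}

(c) The Sobolev trace on $\po\Om''$ commutes with absolute values and with integration in $x'$. So, under (i), condition \eqref{eD3} is equivalent to
\begin{equation}\label{eD4}
b(u(t,x',\cdot))=b(a_0(x',\cdot))\quad\text{on }\po\Om'',\quad\text{for a.e. }(t,x').
\end{equation}
\end{remark}

Section~\ref{S:2} contains the averaging inequality, and Section~\ref{S:3} the proof of Theorem~\ref{T:2}. Existence is proved in Section~\ref{S:4} and uniqueness in Section~\ref{S:5}. Section~\ref{S:6} deals with the first order case.

\section{An averaging inequality}\label{S:2}

Let $z=(t,x')\in\R^N$, $N=d'+1$, and $\ta(\xi)=(1,\pi\bfa(\xi))$. For a function $h(z,x'',\xi)$ put
$$
Q_j[h]=\int_I\xi^j\,\ta(\xi)\,h\,d\xi,\qquad j=0,1,2,\dots
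$$
A hat denotes the unitary Fourier transform in $z$ alone, with dual variable $\kappa\in\R^N$. We write $\rho_\lambda$ for a standard mollifier in $x''$ of radius $\lambda^{-1/2}$, and $\|\cdot\|_1$ for both the $L^1$ norm and the total variation.

\begin{lemma}\label{L:2}
For each $\gamma>0$ there are $n$ and $C_\gamma$ with the following property. Let $\lambda>0$, let $p\in\R^N$ with $|p|\le\lambda$, and let $h:\R^{d+1}\times I\to[-1,1]$ be measurable. Suppose that
\begin{equation}\label{e2.1}
\Div_zQ_j[h]+p\cdot Q_j[h]=\mu_j+\Div_{x''}G_j+\Div_zR_j,\qquad 0\le j\le n,
\end{equation}
where $\mu_j$ is a finite measure, $G_j\in L^1$, $R_j\in L^2$, and $h,\mu_j,G_j,R_j$ have compact support. Then $w=\int_Ih\,d\xi$ satisfies
\begin{multline}\label{e2.2}
\int_{\{|\kappa|^2+|p|^2\ge\lambda^2\}}|\widehat{\rho_\lambda*w}|^2\,d\kappa\,dx''\\
\le\gamma\|h\|_2^2+C_\gamma\sum_{j\le n}\Big(\lambda^{-1}\|\mu_j\|_1+\lambda^{-1/2}\|G_j\|_1+\|R_j\|_2^2\Big).
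\end{multline}
\end{lemma}

For $p=0$ the left side is the high frequency part of $\|\rho_\lambda*w\|_2^2$, and for $|p|=\lambda$ it is all of it. Step~\#2 below is a complex frequency version of the usual $L^2$ averaging argument (cf.\ \cite{GLPS,Ge}). Step~\#3 is a quantitative form of Murat's lemma \cite{Mu}.

\begin{proof}
Step \#1. Convolve \eqref{e2.1} with $\rho_\lambda$. This increases none of the norms, and turns $\Div_{x''}G_j$ into a function of $L^1$ norm at most $C\lambda^{1/2}\|G_j\|_1$, which we add to $\mu_j$. So it suffices to prove \eqref{e2.2} with $G_j=0$ and with $w$ in place of $\rho_\lambda*w$. Mollifying also in $z$, we may assume that all terms are smooth in $(z,x'')$.

\medskip
Step \#2. Let $\omega\in\C^N$ be a unit vector. By \eqref{eN}, applied to its real or imaginary part, $\ta\cdot\omega=\sum_i\tilde a_i\omega_i$ is nonzero a.e.\ in $I$. Hence the products $(\ta\cdot\omega)P$, with $P$ a complex polynomial, are dense in $L^2(I)$. Choose $P$ so that
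$$
\|1-(\ta\cdot\omega)P\|^2_{L^2(I)}<\gamma/2 .
$$
The same $P$ serves for all nearby $\omega$, so finitely many polynomials serve for the whole unit sphere. Let $n$ be their largest degree. Writing $1=(1-(\ta\cdot\omega)P)+(\ta\cdot\omega)P$, we get, for all unit vectors $\omega$ and all $g\in L^2(I;\C)$,
$$
\Big|\int_Ig\,d\xi\Big|^2\le\gamma\int_I|g|^2d\xi+C_\gamma\sum_{j\le n}|\omega\cdot Q_j[g]|^2 .
$$
Take $g=\hat h(\kappa,x'',\cdot)$ and $\omega=(p+i\kappa)/|p+i\kappa|$. If $D_j$ denotes the left side of \eqref{e2.1}, then $\omega\cdot Q_j[g]=\hat D_j/|p+i\kappa|$. In the region of integration in \eqref{e2.2} we have $|p+i\kappa|^2\ge(\lambda^2+|\kappa|^2)/2$. The left side of \eqref{e2.2} is therefore at most
$$
\gamma\|h\|_2^2+2C_\gamma\sum_{j\le n}Y_j,\qquad Y_j:=\int\frac{|\hat D_j|^2}{\lambda^2+|\kappa|^2}\,d\kappa\,dx''.
$$

\medskip
Step \#3. Let $\Phi=(\lambda^2-\Delta_z)^{-1}D_j$, so that $Y_j=\int D_j\Phi\ge\|\nabla_z\Phi\|_2^2$. The operator $(\lambda^2-\Delta_z)^{-1}$ is convolution with $\lambda^{N-2}\mathcal G(\lambda z)$, where $\mathcal G\in W^{1,1}(\R^N)$ is the Bessel kernel. Since $D_j=\Div_zQ_j[h]+p\cdot Q_j[h]$ with $|h|\le1$ and $|p|\le\lambda$, it follows that $|\Phi|\le C_\gamma/\lambda$. Using now the right side of \eqref{e2.1},
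$$
Y_j=\int\Phi\,\mu_j-\int R_j\cdot\nabla_z\Phi\le C_\gamma\lambda^{-1}\|\mu_j\|_1+\|R_j\|_2\,Y_j^{1/2}.
$$
Thus $Y_j\le2C_\gamma\lambda^{-1}\|\mu_j\|_1+\|R_j\|_2^2$, and \eqref{e2.2} follows.
\end{proof}

\section{Strong trace property}\label{S:3}

We start, as in \cite{Va}, from a weak trace of the kinetic function $\chi=\one_{\{\xi<u\}}$, $\xi\in I$ (cf.\ \cite{LPT}). We subtract from $\chi$ a smooth approximation of this trace, and apply Lemma~\ref{L:2} to the difference multiplied by an exponential weight.

Let $\ell(x')$ be the signed distance to $\po\Om'$, positive in $\Om'$. It is smooth near $\po\Om'$. Put
$$
L_\lambda=U_T\cap\{\ell<1/\lambda\},\qquad \zeta_\lambda=\min\{1,(2\lambda\ell-1)^+\},\qquad E_\lambda=e^{-\lambda\ell}.
$$
The quantities $\lambda|L_\lambda|$, $\|\nabla\zeta_\lambda\|_{L^1(\Om')}$ and $\lambda\int_{U_T}E_\lambda$ are bounded as $\lambda\to\infty$.

\begin{proof}[Proof of Theorem~\ref{T:2}]
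Step \#1. (Green's formula) Inequality \eqref{eK} with $k=u_{\min}$ and $k=u_{\max}$ shows that $u$ solves \eqref{e1} in distributions. Integrating \eqref{eK} against $\eta''(k)\,dk$ over $I$, we then see that for smooth convex $\eta$
$$
m_\eta:=\po_t\eta(u)+\nabla\cdot\bff_\eta(u)-\nabla_{x''}^2:B_\eta(u)
$$
is a nonpositive measure on $U_T$. Let $\phi\in C_c^\infty((0,T)\times\Om'')$, $0\le\phi\le1$. Testing with $\phi\zeta_\lambda$ and letting $\lambda\to\infty$ shows that $\phi\, m_\eta$ has finite mass. This remains true for all smooth $\eta$, which on $I$ are differences of smooth convex functions. For $\eta'(\xi)=\xi^j$, the vector $(\eta(u),\pi\bff_\eta(u))$ equals $Q_j[\chi]$ up to a constant. Hence
\begin{equation}\label{e3.1}
\Div_zQ_j[\chi]=m_j+\Div_{x''}G_j\quad\text{in }U_T,
\end{equation}
where $m_j=m_\eta$ and, by Remark~\ref{R:1}(a), $G_j\in L^2(U_T)$.

Let $\chi^\tau:\Gamma_T'\times I\to[0,1]$ be a weak-$*$ limit, along some sequence $\lambda\to\infty$, of the means of $\chi(t,x-s\nu,\xi)$ over $1/(2\lambda)<s<1/\lambda$. Extend $\chi,m_j,G_j$ by zero outside $U_T$. Multiplying \eqref{e3.1} by $\zeta_\lambda$ and passing to the limit along this sequence, we get
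\begin{equation}\label{e3.2}
\Div_zQ_j[\chi]=m_j+\Div_{x''}G_j-Q_j[\chi^\tau]\cdot\nu\,dS\quad\text{in }(0,T)\times\R^{d'}\times\Om''.
\end{equation}
We define $u^\tau=u_{\min}+\int_I\chi^\tau d\xi$.

\medskip
Step \#2. (The weighted estimate) Fix $\phi$ as above and $\gamma,\delta>0$, and let $n$ be given by Lemma~\ref{L:2}. Constants denoted $C_\gamma$ will not depend on $\delta$ or $\lambda$. Choose a smooth $\bar\chi:\R^{d+1}\times I\to[0,1]$ with $\|\bar\chi-\chi^\tau\|_{L^1(\Gamma_T'\times I)}\le\delta$, and put
$$
\bar u=u_{\min}+\int_I\bar\chi\,d\xi,\qquad g=\phi\one_{U_T}(\chi-\bar\chi),\qquad w=\int_Ig\,d\xi=\phi\one_{U_T}(u-\bar u).
$$
By \eqref{e3.2},
$$
\Div_zQ_j[g]=\mu_j+\Div_{x''}(\phi G_j)\quad\text{in }\R^{d+1},
$$
where $\mu_j$ is a finite measure carried by $U_T\cup\Gamma_T'$. Its part on $\Gamma_T'$ is $-\phi\,Q_j[\chi^\tau-\bar\chi]\cdot\nu\,dS$, so $|\mu_j|(\Gamma_T')\le C_\gamma\delta$ for $j\le n$.

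Fix $0\le\theta\in C_c^\infty(\R^{d'})$ with $\sum_{l\in\mathbb Z^{d'}}\theta(\cdot-l)^2=1$. Among the functions $\theta_l(x')=\theta(x'/r-l)$, keep those whose support meets $\po\Om'$. Then $\sum\theta_l^2=1$ near $\po\Om'$, and $\sum\theta_l\le C$ with $C$ independent of $r$. Take $r$ so small that $|\nabla\ell-e_l|\le\delta$ on $\supp\theta_l$, for some unit vectors $e_l$. The function $h_l=\theta_lE_\lambda g$ satisfies $|h_l|\le1$ and
\begin{multline*}
\Div_zQ_j[h_l]+\lambda e_l\cdot Q_j[h_l]\\
=\theta_lE_\lambda\mu_j+E_\lambda\big(\nabla\theta_l+\lambda\theta_l(e_l-\nabla\ell)\big)\cdot Q_j[g]+\Div_{x''}(\theta_lE_\lambda\phi G_j).
\end{multline*}
Apply Lemma~\ref{L:2} with $p=\lambda e_l$ and $R_j=0$. As $\theta_lE_\lambda$ does not depend on $x''$, the left side of \eqref{e2.2} is $\|\theta_lE_\lambda\,(\rho_\lambda*w)\|_2^2$. Multiply by $\lambda$ and sum over $l$. Since $E_\lambda\ge e^{-1}$ on $L_\lambda$, we obtain for large $\lambda$
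\begin{multline*}
\lambda\int_{L_\lambda}|\rho_\lambda*w|^2\le C\gamma+C_\gamma\Big(\delta+\frac1{r\lambda}\Big)\\
+C_\gamma\sum_{j\le n}\Big(\int E_\lambda\,d|\mu_j|+\lambda^{1/2}\int_{U_T}E_\lambda|G_j|\Big).
\end{multline*}
Let $\lambda\to\infty$. By dominated convergence, $\int E_\lambda\,d|\mu_j|\to|\mu_j|(\Gamma_T')$ and
$$
\lambda^{1/2}\int_{U_T}E_\lambda|G_j|\le C\Big(\int_{U_T}E_\lambda|G_j|^2\Big)^{1/2}\to0 .
$$
Therefore
\begin{equation}\label{e3.3}
\limsup_{\lambda\to\infty}\lambda\int_{L_\lambda}|\rho_\lambda*w|^2\le C\gamma+C_\gamma\delta .
\end{equation}

\medskip
Step \#3. (Removal of the mollifier) For compact $\mathcal K\subset\Om''$, large $\lambda$ and $|y|\le\lambda^{-1/2}$,
\begin{multline*}
\lambda\int_{L_\lambda\cap\{x''\in\mathcal K\}}|b(u(z,x''+y))-b(u(z,x''))|\\
\le\lambda^{1/2}\int_{L_\lambda}|\nabla_{x''}b(u)|\le C\|\nabla_{x''}b(u)\|_{L^2(L_\lambda)}\to0 .
\end{multline*}
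By \eqref{eMod}, the left side also tends to zero, uniformly in $y$, with $u$ in place of $b(u)$. Since $\phi$ and $\bar u$ are smooth, $\lambda\int_{L_\lambda}|\rho_\lambda*w-w|\to0$. Now \eqref{e3.3} and the Cauchy--Schwarz inequality give
$$
\limsup_{\lambda\to\infty}\lambda\int_{L_\lambda}\phi\,|u-\bar u|\le C(\gamma+C_\gamma\delta)^{1/2}.
$$
The function $\bar u$ is continuous and $\|\bar u-u^\tau\|_{L^1(\Gamma_T')}\le\delta$. So the upper limit of the expression in \eqref{eTr} is at most
$$
C(\gamma+C_\gamma\delta)^{1/2}+\delta+C\|1-\phi\|_{L^1((0,T)\times\Om'')}.
$$
Letting $\delta\to0$, then $\gamma\to0$, then $\phi\to1$, we obtain \eqref{eTr}.

\medskip
Step \#4. (Deformations) This step follows \cite{Va} and is not needed for Theorem~\ref{T:1}. By \eqref{eTr}, $\chi^\tau=\one_{\{\xi<u^\tau\}}$. Let $\varphi$ run through a countable dense set of test functions. Test \eqref{e3.2} with $\varphi$ times a Lipschitz function of the deformation parameter, and use the coarea formula. For a.e.\ $s$, the flux of $\varphi Q_j[\chi]$ through $\Psi_s(\Gamma_T')$ then differs from $\int_{\Gamma_T'}\varphi\,Q_j[\chi^\tau]\cdot\nu\,dS$ by the integral of a fixed finite measure over the open region between the two surfaces. This difference tends to zero with $s$.

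By regularity of the deformation, the normal to $\Psi_s(\Gamma_T')$, pulled back and multiplied by the Jacobian, tends to $\nu$ in $L^1(\Gamma_T')$. Hence every weak-$*$ limit point $\chi^*$ of $\chi\circ\Psi_s$, as $s\to0$ outside a null set, satisfies $Q_j[\chi^*-\chi^\tau]\cdot\nu=0$ for all $j$. Since $\ta\cdot\nu\ne0$ for a.e.\ $\xi$, we get $\chi^*=\chi^\tau$. Finally,
$$
\int_{\Gamma_T'}|u\circ\Psi_s-u^\tau|\,dS=\int_{\Gamma_T'}\int_I(\chi\circ\Psi_s-\chi^\tau)(1-2\chi^\tau)\,d\xi\,dS\to0 ,
$$
which is the last assertion.
\end{proof}

\section{Existence of solution to \eqref{e1}--\eqref{e4}}\label{S:4}

Let $V=\{v\in H^1(\Om):v=0\text{ on }\Om'\times\po\Om''\}$ and $\mathcal V=L^2(0,T;V)\cap H^1(0,T;V')$. We use two textbook facts \cite[Chapter~III]{Sh}. The first is that $\mathcal V$ embeds continuously in $C([0,T];L^2(\Om))$ and compactly in $L^2(U_T)$. The second is the theorem of J.-L.~Lions. If $M(t,x)$ is a bounded, measurable, uniformly positive matrix, $g\in L^2(0,T;V')$ and $v_0\in L^2(\Om)$, there is a unique $v\in\mathcal V$ with $v(0)=v_0$ and $\langle v_t,\psi\rangle+\int_\Om M\nabla v\cdot\nabla\psi=\langle g,\psi\rangle$ for all $\psi\in V$ and a.e.\ $t$. Its norm is controlled by the norms of the data and the bounds on $M$.

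\begin{theorem}\label{T:4}
Problem \eqref{e1}--\eqref{e4} has an entropy solution.
\end{theorem}

\begin{proof}
Step \#1. (Viscous approximation) For $0<\ve<1$ put
$$
\JJ(v)=(B'(v)+\ve\,\mathrm{Id})\nabla v-\bff(v).
$$
Let $q$ be a Lipschitz function on $\overline\Om$ equal to $a_0$ on $\Om'\times\po\Om''$. We look for $u^\ve\in q+\mathcal V$, with values in $I$, such that $u^\ve(0)=u_0$ and
\begin{equation}\label{e4.1}
\langle u^\ve_t,\psi\rangle+\int_\Om\JJ(u^\ve)\cdot\nabla\psi=0,\qquad\psi\in V,\ \text{a.e. }t.
\end{equation}
Let $\Pi$ be the projection of $\R$ onto $I$. Given $v\in L^2(U_T)$, solve the linear problem obtained by using the coefficients $B'(\Pi v)$ and $\bff(\Pi v)$ in \eqref{e4.1}. The solution lies in a bounded subset of $q+\mathcal V$ independent of $v$, hence in a fixed compact subset of $L^2(U_T)$. It depends continuously on $v$, by dominated convergence and uniqueness for the linear problem. Schauder's theorem gives a fixed point $u^\ve$.

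Test its equation with $\psi=(u^\ve-u_{\max})^+\in V$. The convective term is $\int_\Om\bff(u_{\max})\cdot\nabla\psi=\int_{\po\Om}\psi\,\bff(u_{\max})\cdot\nu$, which vanishes by \eqref{ef}. So $\|\psi(t)\|_2$ is nonincreasing, and $u^\ve\le u_{\max}$. Likewise $u^\ve\ge u_{\min}$, and \eqref{e4.1} holds.

\medskip
Step \#2. (Estimates) Test \eqref{e4.1} with $u^\ve-q$. The integral $\int_\Om\bff(u^\ve)\cdot\nabla u^\ve$ is a bounded boundary term, so Young's inequality gives
\begin{equation}\label{e4.2}
\|u^\ve(t)-q\|_2^2+\int_0^t\!\!\int_\Om\big(|X_{u^\ve}|^2+\ve|\nabla u^\ve|^2\big)\le\|u_0-q\|_2^2+C_q\,t .
\end{equation}
This holds for every $q$ as in Step~\#1, with $C_q$ independent of $\ve$. By \eqref{eB}, $\nabla_{x''}b(u^\ve)$ is bounded in $L^2(U_T)$.

We shall use the chain rule
$$
\int_0^T\langle u^\ve_t,S'(u^\ve-c)\varphi\rangle\,dt=-\int_{U_T}S(u^\ve-c)\varphi_t .
$$
It holds, by mollification in $t$, when $S'$ and $c=c(x)$ are Lipschitz, $\varphi$ is smooth and compactly supported in time, and $S'(a_0-c)\varphi=0$ on $\Gamma_T''$. In particular, for $\eta\in C^2$ we have in $U_T$
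\begin{multline}\label{e4.3}
\po_t\eta(u^\ve)+\nabla\cdot\bff_\eta(u^\ve)-\nabla^2_{x''}:B_\eta(u^\ve)-\ve\Delta\eta(u^\ve)\\
=-\eta''(u^\ve)\big(|X_{u^\ve}|^2+\ve|\nabla u^\ve|^2\big).
\end{multline}

\medskip
Step \#3. (Compactness) Choose a sequence $\ve\to0$ along which $u^\ve$ has a weak-$*$ limit $u$. Let $\phi\in C_c^\infty(U_T)$, $0\le\phi\le1$, and take $h=\phi\one_{\{\xi<u^\ve\}}$, whose integral over $I$ is $w^\ve=\phi(u^\ve-u_{\min})$. By \eqref{e4.2} and \eqref{e4.3} with $\eta'=\xi^j$, equation \eqref{e2.1} holds with $p=0$, with $\mu_j$ and $G_j$ bounded in $L^1$ uniformly in $\ve$, and with $R_j=\ve\phi\nabla_{x'}\eta(u^\ve)\to0$ in $L^2$. Lemma~\ref{L:2} gives
$$
\limsup_{\ve\to0}\int_{\{|\kappa|\ge\lambda\}}|\widehat{\rho_\lambda*w^\ve}|^2\le C\gamma+C_\gamma\lambda^{-1/2},\qquad\lambda\ge1.
$$
On $\{|\kappa|<\lambda\}$ the functions $\widehat{\rho_\lambda*w^\ve}$ have a common bounded support and converge pointwise and boundedly, hence in $L^2$. Therefore
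$$
\limsup_{\ve,\ve'\to0}\|w^\ve-w^{\ve'}\|_2^2\le C\gamma+C_\gamma\lambda^{-1/2}+C\sup_\ve\|\rho_\lambda*w^\ve-w^\ve\|_2^2 .
$$
The last term tends to zero as $\lambda\to\infty$, by \eqref{eMod} and the bound on $\nabla_{x''}b(u^\ve)$. Letting $\lambda\to\infty$ and then $\gamma\to0$, we conclude that $u^\ve\to u$ in $L^2(U_T)$.

\medskip
Step \#4. (Passage to the limit) By \eqref{e4.2}, $\ve\nabla u^\ve\to0$ in $L^2$, while $\nabla_{x''}b(u^\ve)$, $\nabla_{x''}B(u^\ve)$ and $X_{u^\ve}$ converge weakly in $L^2$ to the corresponding expressions in $u$. This gives (i), and \eqref{e4.1} gives (iii). Condition (ii) follows from \eqref{e4.3} and lower semicontinuity of the norm, since $(\eta''(u^\ve)\varphi)^{1/2}X_{u^\ve}\rightharpoonup(\eta''(u)\varphi)^{1/2}X_u$. The functions $b(u^\ve)-b(q)$ are bounded in $L^2((0,T)\times\Om';H_0^1(\Om''))$, whence \eqref{eD4}. By \eqref{e4.2} again,
$$
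\operatorname*{ess\,lim\,sup}_{t\to0+}\|u(t)-u_0\|_2\le2\|u_0-q\|_2 .
$$
The admissible $q$ are dense in $L^2(\Om)$, so (v) holds.

\medskip
Step \#5. (The inequalities \eqref{eD1} and \eqref{eD2}) Fix $W$ and $\varphi$ as in (iv), and let $k$ be either a constant or the function $a_0$. Put
\begin{gather*}
c_+=\max\{a_0,k\},\qquad c_-=\min\{a_0,k\},\\
w_\pm=\pm(u^\ve-c_\pm),\qquad Y_\pm=\pm(\JJ(u^\ve)-\JJ(c_\pm)),
\end{gather*}
and write $A^\ve,H^\ve$ for $A,H$ evaluated at $(u^\ve,k,a_0)$. As in \cite{O,MPT}, $A^\ve$ is twice the distance from $u^\ve$ to $[c_-,c_+]$. Distinguishing the three possible positions of $u^\ve$, we find
$$
A^\ve=2\sum_\pm\one_{\{w_\pm>0\}}w_\pm,\qquad H^\ve+\ve\nabla A^\ve=2\sum_\pm\one_{\{w_\pm>0\}}Y_\pm .
$$
Let $S_\delta(r)=\int_0^r\min\{1,s^+/\delta\}\,ds$ and $v_\pm=S_\delta'(w_\pm)\varphi$. Since $c_-\le a_0\le c_+$, we have $v_\pm\in L^2(0,T;H_0^1(\Om))$ and $|v_+\pm v_-|\le\varphi$. Testing \eqref{e4.1} with $2(v_+-v_-)$ gives
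\begin{multline}\label{e4.4}
2\sum_\pm\int_{U_T}\{S_\delta(w_\pm)\varphi_t-Y_\pm\cdot\nabla v_\pm\}
=\int_{U_T}(\JJ(c_+)+\JJ(c_-))\cdot\nabla(v_+-v_-)\\
+\int_{U_T}(\JJ(c_+)-\JJ(c_-))\cdot\nabla(v_++v_-).
\end{multline}

On the right side,
$$
\JJ(c_+)+\JJ(c_-)=\JJ(a_0)+\JJ(k),\qquad \JJ(c_+)-\JJ(c_-)=K(a_0,k)+\ve\nabla|a_0-k|.
$$
For a.e.\ $t$, each of $v_+\pm v_-$ is an $H^1$ limit of Lipschitz functions compactly supported in $\Om$, which by truncation may be taken bounded by $\varphi$ in absolute value. Integrating by parts for these, we see that the right side of \eqref{e4.4} is at least
\begin{equation}\label{e4.5}
-C_*\int_{U_T}\varphi-\int_{U_T}\varphi\,d\mu_0\,dt-C\ve .
\end{equation}
Here $C_*=2\|\Div(B'(a_0)\nabla a_0-\bff(a_0))\|_\infty$, the constant $C$ is independent of $\ve$ and $\delta$, and $\mu_0=0$ when $k=a_0$.

On the left side, $Y_\pm=(B'(u^\ve)+\ve\,\mathrm{Id})\nabla w_\pm+O(|w_\pm|)$, so that
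$$
Y_\pm\cdot\nabla v_\pm\ge S_\delta'(w_\pm)Y_\pm\cdot\nabla\varphi-C\varphi|\nabla w_\pm|\one_{\{0<w_\pm<\delta\}} .
$$
The last term tends to zero in $L^1$ as $\delta\to0$. Hence $\int_{U_T}\{A^\ve\varphi_t-(H^\ve+\ve\nabla A^\ve)\cdot\nabla\varphi\}$ is bounded below by \eqref{e4.5}.

Now let $\ve\to0$. On $U_T\cap\supp\varphi$, $\ve\nabla A^\ve\to0$ in $L^2$, and $H^\ve$ is bounded in $L^2$, so it converges weakly to $H(u,k,a_0)$. For constant $k$ we obtain \eqref{eD2}. For $k=a_0$ we have $A=2|u-a_0|$ and $H=2K(u,a_0)$, and we obtain \eqref{eD1}.
\end{proof}

\section{Uniqueness of solution to \eqref{e1}--\eqref{e4}}\label{S:5}

We need the Kato inequality only in the interior. It is known \cite{Ca,CP,BK}, and we include the short proof.

\begin{lemma}\label{L:5}
If $u,v:U_T\to I$ satisfy {\rm(i)} and {\rm(ii)}, then for $0\le\varphi\in C_c^\infty(U_T)$,
\begin{equation}\label{e5.1}
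\int_{U_T}\{|u-v|\varphi_t+F(u,v)\cdot\nabla\varphi+\Bbf(u,v):\nabla_{x''}^2\varphi\}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u(t,x)$, $v=v(s,y)$, and let $0\le\Phi\in C_c^\infty(U_T\times U_T)$. Let $\eta_\delta$ be smooth, even and convex, with $\eta_\delta(0)=0$ and $\eta_\delta'=\sgn$ outside $(-\delta,\delta)$. Use \eqref{eE} for $u$ with the entropy $\eta_\delta(\cdot-v)$ and for $v$ with $\eta_\delta(\cdot-u)$, normalizing the fluxes to vanish at $u=v$. Integrate in the remaining variables and add. The right side of the sum is
$$
\iint\eta_\delta''(u-v)(|X_u|^2+|X_v|^2)\Phi\ge2\iint\eta_\delta''(u-v)\,X_u\cdot X_v\,\Phi .
$$
Put
$$
P_\delta(u,v)=\int_v^u\!\!\int_v^r\eta_\delta''(r-r')\,\sigma(r)\sigma(r')\,dr'\,dr .
$$
Applying \eqref{eCh} in $x''$ and then in $y''$, we get $\Div_{y''}(\nabla_{x''}\cdot P_\delta)=-\eta_\delta''(u-v)X_u\cdot X_v$. So the lower bound above equals $-2\iint P_\delta:(\nabla_{x''}\otimes\nabla_{y''})\Phi$. As $\delta\to0$, the inner integral in $P_\delta$ tends boundedly to $\sgn(r-v)B'(r)$, so $P_\delta\to\Bbf(u,v)$. The entropies and their fluxes tend boundedly to $|u-v|$, $F(u,v)$ and $\Bbf(u,v)$. Hence
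$$
\iint\{|u-v|(\po_t+\po_s)\Phi+F(u,v)\cdot(\nabla_x+\nabla_y)\Phi+\Bbf(u,v):(\nabla_{x''}+\nabla_{y''})^2\Phi\}\ge0 .
$$
Take $\Phi=\varphi(t,x)\,\omega(t-s,x-y)$ and let the mollifier $\omega$ tend to the Dirac mass.
\end{proof}

\begin{theorem}\label{T:5}
Let $u,v$ be entropy solutions with the same boundary datum $a_0$ and with initial data $u_0,v_0$. Then $\|u(t)-v(t)\|_{L^1(\Om)}\le\|u_0-v_0\|_{L^1(\Om)}$ for a.e.\ $t$.
\end{theorem}

\begin{proof}
Step \#1. (The boundary $\Gamma_T'$) We argue as in \cite{BFK,FL}. Test \eqref{eNeu} with $\varphi(1-\zeta_\lambda)$ and let $\lambda\to\infty$. By \eqref{eTr} we get $\bff(u^\tau)\cdot\nu=0$ a.e., and then, by \eqref{eTr} again, $\int_{U_T}|\bff(u)\cdot\nabla\zeta_\lambda|\to0$. The same holds for $v$, so $\int_{U_T}|F(u,v)\cdot\nabla\zeta_\lambda|\to0$. Take $\varphi=\theta(t)\zeta_\lambda(x')\psi(x'')$ in \eqref{e5.1}, with $0\le\theta\in C_c^\infty(0,T)$ and $0\le\psi\in C_c^\infty(\Om'')$. In the limit,
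\begin{equation}\label{e5.2}
\int_{U_T}\{|u-v|\theta'\psi+\theta F(u,v)\cdot\nabla\psi+\theta\,\Bbf(u,v):\nabla_{x''}^2\psi\}\ge0 .
\end{equation}

\medskip
Step \#2. (The boundary $\Gamma_T''$) The matrix $\Bbf(u,v)=B(\max\{u,v\})-B(\min\{u,v\})$ is nonnegative. It is a Lipschitz function of $(b(u),b(v))$ that vanishes on the diagonal, so by \eqref{eD4} it belongs to $L^2((0,T)\times\Om';H_0^1(\Om''))$. For every $\psi\in C^2(\overline{\Om''})$, the last term of \eqref{e5.2} therefore equals $-\int\theta\,(\nabla_{x''}\cdot\Bbf(u,v))\cdot\nabla\psi$, which is continuous in $\psi$ for the $H^1$ norm. By density, \eqref{e5.2} holds for all nonnegative $\psi\in C^2(\overline{\Om''})$ vanishing on $\po\Om''$.

Let $\varrho=\dist(x'',\po\Om'')$ and $Z(s)=1-((1-s)^+)^3$, and take $\psi_\delta=Z(\varrho/\delta)$ with $\delta$ small. Then
$$
\nabla^2\psi_\delta=\delta^{-2}Z''\,\nabla\varrho\otimes\nabla\varrho+\delta^{-1}Z'\,\nabla^2\varrho .
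$$
The first term contributes a nonpositive amount to \eqref{e5.2}, because $Z''\le0$ and $\Bbf(u,v)\ge0$. Since $|F(u,v)|+|\Bbf(u,v)|\le C|u-v|$, we are left with
\begin{equation}\label{e5.3}
\int_{U_T}|u-v|\theta'\psi_\delta\ge-\frac C\delta\int_{U_T\cap\{\varrho<\delta\}}|u-v| .
\end{equation}
The function $b(u)-b(v)$ has zero trace on $\po\Om''$, so integration along the normals gives
$$
\frac1\delta\int_{U_T\cap\{\varrho<\delta\}}|b(u)-b(v)|\le C\int_{U_T\cap\{\varrho<\delta\}}|\nabla_{x''}(b(u)-b(v))|\to0 .
$$
By \eqref{eMod}, the right side of \eqref{e5.3} tends to zero as well. Thus $\int_{U_T}|u-v|\theta'\ge0$ for all $\theta\ge0$. This says that $\|u(t)-v(t)\|_{L^1(\Om)}$ is essentially nonincreasing, and (v) concludes the proof.
\end{proof}

Theorems~\ref{T:4} and~\ref{T:5} prove Theorem~\ref{T:1} under \eqref{eN} and \eqref{eP}. The uniqueness proof does not use \eqref{ef}, so it applies to solutions with values in any compact interval on which \eqref{eN} and \eqref{eP} hold.

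\section{The first order case}\label{S:6}

It remains to consider \eqref{eTT} with $B'\equiv0$ on $I$. Then $b$ is constant on $I$, Remark~\ref{R:1}(a) is trivial, and $\tau+\bfa(\xi)\cdot\kappa\ne0$ a.e.\ for every $(\tau,\kappa)\ne0$. So Lemma~\ref{L:2} holds with $z=(t,x)$ and $\ta=(1,\bfa)$, without $G_j$ and without the mollifier. In Sections~\ref{S:3} and~\ref{S:4}, inequality \eqref{eMod} served only to remove the mollifier. Hence Theorems~\ref{T:2} and~\ref{T:4} hold with the same proofs. Exchanging $\Om'$ and $\Om''$ in Section~\ref{S:3}, we also get \eqref{eTr} on $\Gamma_T''$.

In Section~\ref{S:5} only Step~\#2 changes, and we replace it with the classical argument of \cite{BLN,O}. Now $-H(u,k,a_0)$ equals
$$
\mathcal F(u,k):=F(u,k)+F(u,a_0)-F(a_0,k).
$$
Test \eqref{eD2} with $\varphi(1-\psi_\delta)$ and let $\delta\to0$. This shows that, at almost every point of $\Gamma_T''$, $\mathcal F(u^\tau,k)\cdot\nu\ge0$ for all rational $k\in I$, hence for all $k\in I$. The same is true of $v$, so
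$$
2F(u^\tau,v^\tau)\cdot\nu=\mathcal F(u^\tau,v^\tau)\cdot\nu+\mathcal F(v^\tau,u^\tau)\cdot\nu\ge0 .
$$
Taking $\psi=\psi_\delta$ in \eqref{e5.2} and letting $\delta\to0$, we obtain
$$
\int_{U_T}|u-v|\theta'\ge\int_{\Gamma_T''}\theta\,F(u^\tau,v^\tau)\cdot\nu\,dS\ge0 .
$$
Theorem~\ref{T:5} follows as before, and Theorems~\ref{T:1} and~\ref{T:2} are proved in all cases.

\end{document}
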